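# A short proof of the Falconer–Hu–Sun non-existence theorem, with both critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falconer, Hu and Sun proved that $u_t=\Delta u+u^p+f(x)$ has no bounded global solution on a metric measure space when the data are non-trivial and $p$ lies below explicit thresholds. We derive their theorem from one inequality, obtained by keeping the whole Duhamel term in Fujita's backward heat kernel argument. The proof needs no Harnack inequality, iteration, conservation of mass, volume estimate or condition on the profile of the kernel. It also excludes unbounded solutions and settles the critical case $p=\alpha/(\alpha-\beta)$, which they left open. We add a short proof of their complementary global existence theorem.

## 1. Introduction

### Setting

Let $(M,\mu)$ be a $\sigma$-finite measure space, and let $k(t,x,y)\ge0$ be jointly measurable. For measurable $g:M\to[0,\infty]$ put
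$$K_tg(x)=\int_M k(t,x,y)g(y)\,d\mu(y).$$
We assume that $K_t1\le1$ and $K_sK_t=K_{s+t}$ pointwise. Fix $p>1$. Hölder's inequality and $K_t1\le1$ give Jensen's inequality $(K_tg)^p\le K_t(g^p)$.

Let $\varphi,f\ge0$ be measurable. We write $g\ne0$ if $g$ is not zero almost everywhere. A *solution* on $(0,T_*)$ is a measurable function $u\ge0$, finite almost everywhere, such that
$$u(t)=K_t\varphi+\int_0^tK_{t-s}\bigl(f+u(s)^p\bigr)\,ds \tag{1}$$
almost everywhere on $(0,T_*)\times M$. It is *global* if $T_*=\infty$.

The right side of (1) is defined at every point and does not change when $u$ is modified on a null set. Replacing $u$ by the right side, we may assume that (1) holds everywhere, with values in $[0,\infty]$.

### The theorem of Falconer, Hu and Sun

In [FHS], $M$ is a metric measure space and $\mu$ has full support. The kernel is symmetric, is continuous in $(x,y)$, and satisfies
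$$t^{-\alpha/\beta}\Phi_1\bigl(d(x,y)t^{-1/\beta}\bigr)\le k(t,x,y)\le t^{-\alpha/\beta}\Phi_2\bigl(d(x,y)t^{-1/\beta}\bigr), \tag{H}$$
where $\Phi_1,\Phi_2$ are positive and non-increasing. Three further conditions appear there, each with positive constants:

- **(P1)** $\Phi_1(r)\ge a_1\Phi_2(a_2r)$;
- **(P2)** $\Phi_2(r+s)\ge b_1\Phi_2(b_2r)\Phi_2(b_3s)$;
- **(P3)** $\Phi_1(r)^p\ge c_1\Phi_2(c_2r)$.

Their main result is the following.

**Theorem** ([FHS, Theorems 2.3 and 2.5]). *Assume (H) and (P1). There is no essentially bounded global solution in any of these cases:*

- *(i) $p<1+\beta/\alpha$, and $\varphi\neq0$ or $f\ne0$;*
- *(ii) $\alpha\le\beta$ and $f\ne0$;*
- *(iii) $\alpha>\beta$, $p<\alpha/(\alpha-\beta)$ and $f\neq0$;*
- *(iv) $p=1+\beta/\alpha$, and $\varphi\ne0$ or $f\ne0$, provided that (P2), (P3) and $K_t1=1$ also hold.*

### Other known results and proofs

On $\mathbb R^n$, the case $f=0$ goes back to Fujita [F], with the critical exponent treated by Hayakawa [Ha], Weissler [W] and others. The forced problem on $\mathbb R^n$, including its critical exponent, was treated by Zhang [Z] and by Bandle, Levine and Zhang [BLZ].

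The simplest earlier arguments I know in general spaces concern $f=0$. They use Fujita's differential inequality for $K_{T-t}u(t)$; see also Biler [B].

- Lenz, Schmidt and Zimmermann [LSZ] apply it to sub-Markov semigroups and obtain subcritical blow-up from a lower kernel bound. Castillo, Freire and Loayza [CFL] extend the method to time-weighted reactions.
- Meglioli and Punzo [MP, Theorem 6.4] reach the critical Fujita exponent for conservative kernels with two-sided sub-Gaussian bounds and polynomial volume growth. They restart the solution to bound its mass, and then show that the mass grows logarithmically.

The equations in [LSZ], [CFL] and [MP] have no source term, so those results do not cover (ii) or (iii).

### What is proved here

Put
$$q=\frac1{p-1}.$$
For $a>0$ consider the following conditions, with constants $c,\Lambda>0$:
$$\liminf_{t\to\infty}t^ak(t,x,y)\ge c\qquad(x,y\in M), \tag{L}$$
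$$k(t,x,y)\le\Lambda t^{-a}\qquad(t\ge1,\ x,y\in M). \tag{U}$$

**Theorem 1.** *Assume (L). There is no global solution, bounded or not, if*

- *(A) $\varphi\ne0$ and $a<q$, or*
- *(B) $f\ne0$ and $a<q+1$.*

*If (U) also holds, the same is true at the endpoints $a=q$ in (A) and $a=q+1$ in (B).*

Theorem 1 contains all of (i)–(iv). Indeed, (H) gives (L) and (U) with $a=\alpha/\beta$, $c=\Phi_1(1)$ and $\Lambda=\Phi_2(0)$. Moreover,
$$a\le q\iff p\le1+\beta/\alpha,\qquad a\le q+1\iff p(\alpha-\beta)\le\alpha,$$
and likewise for strict inequalities. So (i)–(iii) are strict cases of Theorem 1. Case (iv) is the endpoint of (A) if $\varphi\ne0$, and a strict case of (B) if $f\ne0$.

Thus (P1)–(P3), conservativeness and boundedness are all unnecessary. The endpoint of (B) is the case $p=\alpha/(\alpha-\beta)$ left open in [FHS], and I know of no earlier proof of it in this generality. The endpoint of (A) now includes Cauchy-type kernels, for which (P3) fails.

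The differential inequality in Lemma 2 below is Fujita's, and the strict case of (A) is the known argument. The new point is to keep the Duhamel integral in the conclusion of that lemma. Its $f$ part gives (ii) and (iii) in one line. Its $u^p$ part gives both endpoints.

Section 2 is the complete proof of Theorem 1. Section 3 compares it with earlier proofs, and Section 4 contains complements.

## 2. Proof of Theorem 1

**Lemma 2.** *If $u$ is a solution and $u(T,x)<\infty$, then for $0\le t<T$,*
$$w(t):=K_T\varphi(x)+\int_0^tK_{T-s}\bigl(f+u(s)^p\bigr)(x)\,ds\ \le\ \Bigl(\frac q{T-t}\Bigr)^q .$$

*Proof.* Since $w(T)=u(T,x)<\infty$, the function $w$ is non-decreasing and absolutely continuous on $[0,T]$. Applying $K_{T-t}$ to (1) gives $w(t)=K_{T-t}u(t)(x)$ for $0<t<T$. By Jensen's inequality,
$$w'(t)\ge K_{T-t}\bigl(u(t)^p\bigr)(x)\ge w(t)^p\quad\text{for a.e. }t.$$
If $w(t)>0$, integrate $(w^{1-p})'\le-(p-1)$ over $[t,T]$. This gives $w(t)^{1-p}\ge(p-1)(T-t)$, which is the claim. ∎

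Suppose that $u$ is a global solution. By Fubini's theorem we can fix a point $x$ and a sequence of times $T\to\infty$ with $u(T,x)<\infty$. Along this sequence, Lemma 2 gives
$$K_T\varphi(x)+\int_0^{T/2}K_{T-s}\bigl(f+u(s)^p\bigr)(x)\,ds\le(2q)^q\,T^{-q}. \tag{2}$$
By (L) and Fatou's lemma, every measurable $g\ge0$ satisfies
$$\liminf_{t\to\infty}t^aK_tg(x)\ge c\|g\|_1. \tag{3}$$
We write $X\gtrsim Y$ if $X$ is at least a fixed positive multiple of $Y$ for all large times. Thus $K_tg(x)\gtrsim t^{-a}$ whenever $g\ne0$.

**The strict cases.** If $\varphi\neq0$, then (2) and (3) give
$$T^{-q}\gtrsim K_T\varphi(x)\gtrsim T^{-a},$$
so $a\ge q$. If $f\ne0$, they give
$$T^{-q}\gtrsim\int_{T/2}^TK_\tau f(x)\,d\tau\gtrsim T^{1-a},$$
so $a\ge q+1$. This proves the strict cases, and hence all of [FHS, Theorem 2.3].

For the endpoints we use one more inequality. By Jensen's inequality and (U), for $v\ge0$ and $t\ge1$,
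$$\bigl(K_tv(x)\bigr)^p\le K_t(v^p)(x)\le\Lambda t^{-a}\|v\|_p^p. \tag{4}$$

**The endpoint of (A): $\varphi\ne0$ and $a=q$.** Multiply (2) by $T^a$ and apply Fatou's lemma on $(0,\infty)\times M$. For each $(s,y)$ we have $\liminf_{T\to\infty}T^a\mathbf 1_{\{s<T/2\}}k(T-s,x,y)\ge c$, so
$$c\int_0^\infty\|u(s)\|_p^p\,ds\le(2q)^q.$$
On the other hand, $K_tu(t)(x)\ge K_{2t}\varphi(x)\gtrsim t^{-a}$. By (4),
$$\|u(t)\|_p^p\gtrsim t^{a-ap}=t^{-1}, \tag{5}$$
so the integral diverges. This contradiction completes the proof of (i)–(iv).

**The endpoint of (B): $f\ne0$ and $a=q+1$.** Put $g_R=\int_0^RK_\tau f\,d\tau$. By (1), $u(s)\ge g_R$ for $s\ge R$. Keeping only $R\le s\le T/2$ in (2), we obtain for $T>2R$
$$\Bigl(\frac T2-R\Bigr)T^{-a}\inf_{\tau\ge T/2}\tau^aK_\tau(g_R^p)(x)\le(2q)^q\,T^{1-a}.$$
Divide by $T^{1-a}$ and let $T\to\infty$. By (3),
$$c\|g_R\|_p^p\le2(2q)^q\quad\text{for every }R.$$

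On the other hand, put $v_t=\int_t^{2t}K_\tau f\,d\tau$. Then $K_tv_t(x)=\int_{2t}^{3t}K_\tau f(x)\,d\tau\gtrsim t^{1-a}$. By (4),
$$\|v_t\|_p^p\gtrsim t^{a+p(1-a)}=1. \tag{6}$$
Since $g_{2^n}\ge\sum_{j=0}^{n-1}v_{2^j}$ and $p>1$,
$$\|g_{2^n}\|_p^p\ge\sum_{j=0}^{n-1}\|v_{2^j}\|_p^p\longrightarrow\infty,$$
a contradiction. ∎

## 3. Comparison with earlier proofs

| Task | Earlier argument | Here |
|---|---|---|
| Bound the source term | Two Harnack inequalities in time, an infinite iteration and two infinite products [FHS] | It is part of $w$ in Lemma 2 |
| Non-existence for $f\ne0$ | Separate arguments for (i), for $\alpha<\beta$, for $\alpha=\beta$ and for (iii) [FHS] | $T^{-q}\gtrsim T^{1-a}$ |
| Upper bound at $p=1+\beta/\alpha$ | Restart at every time, bound the mass, and use conservativeness [FHS, MP] | Fatou's lemma in (2) |
| Lower bound at $p=1+\beta/\alpha$ | Spatial lower estimates for the kernel [MP]; in [FHS], a kernel placed below $u$ using (P1)–(P2), whose $p$-th power is integrated using (P3) | Inequality (4) |

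At the Fujita exponent, the final contradiction is still the divergence of $\int^\infty dt/t$, as in Weissler's proof [W]. The simplification lies in how the two bounds are obtained.

## 4. Complements

None of this section is needed for Theorem 1.

### 4.1 Symmetric kernels need no upper bound

**Proposition 3.** *Both endpoint statements of Theorem 1 remain true if (U) is replaced by symmetry of $k$.*

*Proof.* Condition (U) was used only to obtain (5) and (6). We derive these again, replacing $k(t,x,\cdot)$ in (4) by a density that Lemma 2 bounds.

Let $\psi=\varphi$ in case (A) and $\psi=f$ in case (B). Choose $0\le h\le\psi$ with $0<\|h\|_1\le1$, and put
$$\rho_t=\frac1t\int_t^{2t}K_\tau h\,d\tau.$$
By symmetry, $\|\rho_t\|_1\le1$. For almost every $y$ we have $u(T,y)<\infty$ for almost every $T$. Fix such a $y$.

- In case (A), Lemma 2 at time $0$ gives $K_\tau\varphi(y)\le(q/\tau)^q$ for almost every $\tau$.
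- In case (B), choose $T>2t$ with $u(T,y)<\infty$. Lemma 2 at time $T-t$ gives $\int_t^TK_\tau f(y)\,d\tau\le(q/t)^q$.

In both cases $\rho_t\le q^qt^{-a}$ almost everywhere. Writing $\langle v,g\rangle=\int vg\,d\mu$, Jensen's inequality gives
$$\langle v,\rho_t\rangle^p\le q^qt^{-a}\|v\|_p^p. \tag{7}$$
By (L) and Fatou's lemma on $M\times M$, we have $\langle K_t\psi,h\rangle\gtrsim t^{-a}$. Hence, uniformly for $s\in[t,2t]$,
$$\langle K_s\psi,\rho_t\rangle=\frac1t\int_t^{2t}\langle K_{s+\tau}\psi,h\rangle\,d\tau\gtrsim t^{-a}.$$
So $\langle u(t),\rho_t\rangle\gtrsim t^{-a}$ in case (A), and $\langle v_t,\rho_t\rangle\gtrsim t^{1-a}$ in case (B). Now (7) gives (5) and (6). ∎

In the setting of [FHS], the lower half of (H) therefore suffices for every non-existence statement.

### 4.2 Global existence above the threshold

The next result shows that the threshold in (B) is sharp. It uses standard monotone iteration in Lebesgue norms, in place of the weighted potential estimates of [FHS].

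**Theorem 4.** *Let $k$ be symmetric and satisfy (U), with $a>q+1$. There is $\delta>0$ such that a bounded global solution exists whenever the $L^1$ and $L^\infty$ norms of $\varphi$ and $f$ are at most $\delta$.*

*Proof.* Put $N_r(g)=\max(\|g\|_r,\|g\|_\infty)$, so that $N_1(v^p)=N_p(v)^p$. Let $m(t)=1$ for $t<1$, and $m(t)=\min(1,\Lambda t^{-a})$ for $t\ge1$. Then $\|K_tg\|_1\le N_1(g)$ and $\|K_tg\|_\infty\le m(t)N_1(g)$. Consequently
$$N_p(K_tg)\le m(t)^{1-1/p}N_1(g).$$
The integral $I=\int_0^\infty m(t)^{1-1/p}\,dt$ is finite because $a>p/(p-1)$.

Choose $\varepsilon>0$ with $I\varepsilon^{p-1}\le\frac12$, and then $\delta>0$ with $(1+I)\delta\le\varepsilon/2$. Let $\mathcal Fu$ denote the right side of (1). If $N_p(u(t))\le\varepsilon$ for all $t$, Minkowski's inequality gives
$$N_p(\mathcal Fu(t))\le\delta+I(\delta+\varepsilon^p)\le\varepsilon.$$
The iterates $\mathcal F^n0$ increase, since $\mathcal F$ preserves order, and they are bounded by $\varepsilon$. Their limit solves (1) by monotone convergence. ∎

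This contains [FHS, Theorem 3.5], where $\alpha>\beta$, $p>\alpha/(\alpha-\beta)$, and the data are bounded by a small multiple of $(1+d(\cdot,x_0)^\lambda)^{-1}$ with $\lambda>\alpha$. Indeed, (H) gives
$$1\ge K_{r^\beta}1(x_0)\ge\Phi_1(1)\,r^{-\alpha}\mu(B(x_0,r)).$$
Summing over dyadic annuli shows that this bounded weight is integrable.

### 4.3 The a priori estimate of [FHS]

Our proof bypasses the auxiliary estimate [FHS, Theorem 2.2], but Lemma 2 also yields it. Work in the setting of [FHS], assume (P1) with $a_2>1$, and put $B=a_2^{-\beta}$. The estimate says that, if a solution exists on $(0,T_*)$, then
$$t^qK_{B^2t}\varphi(x)+t^{q+1}K_{B^2t}f(x)\le C\qquad(0<t<T_*,\ x\in M), \tag{8}$$
with $C$ independent of $T_*$, $\varphi$ and $f$.

To prove it, fix $t$. For $\tau\in[Bt,t]$, conditions (H) and (P1) give
$$k(\tau,x,y)\ge a_1t^{-a}\Phi_2\bigl(d(x,y)(B^2t)^{-1/\beta}\bigr)\ge a_1B^{2a}k(B^2t,x,y).$$
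For almost every $x$ there is $T\in\bigl(\frac{1+B}2t,\,t\bigr)$ with $u(T,x)<\infty$. Lemma 2 at time $T-Bt$ then gives
$$a_1B^{2a}\Bigl(K_{B^2t}\varphi(x)+\frac{1-B}2\,t\,K_{B^2t}f(x)\Bigr)\le K_T\varphi(x)+\int_{Bt}^TK_\tau f(x)\,d\tau\le\Bigl(\frac q{Bt}\Bigr)^q.$$
This is (8) for almost every $x$. The left side of (8) is lower semicontinuous in $x$ by Fatou's lemma, and $\mu$ has full support. So (8) holds for every $x$.

Our constant depends on $p,a_1,a_2,\alpha,\beta$. The same is true of the constant produced by the proof in [FHS], although the statement there mentions only $p$.

The local existence and Hölder regularity theorems of [FHS] are separate results and are not treated here.

## References

[B] P. Biler, *Blowup versus global in time existence of solutions for nonlinear heat equations*, Topol. Methods Nonlinear Anal. 52 (2018), 147–160.

[BLZ] C. Bandle, H. A. Levine and Q. S. Zhang, *Critical exponents of Fujita type for inhomogeneous parabolic equations and systems*, J. Math. Anal. Appl. 251 (2000), 624–648.

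[CFL] R. Castillo, R. Freire and M. Loayza, *Global and nonglobal solutions for an abstract semilinear heat equation*, arXiv:2610.04550.

[F] H. Fujita, *On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$*, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109–124.

[FHS] K. J. Falconer, J. Hu and Y. Sun, *Inhomogeneous parabolic equations on unbounded metric measure spaces*, arXiv:1103.5533. Theorem numbers refer to the arXiv version.

[Ha] K. Hayakawa, *On nonexistence of global solutions of some semilinear parabolic differential equations*, Proc. Japan Acad. 49 (1973), 503–505.

[LSZ] D. Lenz, M. Schmidt and I. Zimmermann, *Blow-up of nonnegative solutions of an abstract semilinear heat equation with convex source*, arXiv:2108.11291.

[MP] G. Meglioli and F. Punzo, *Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces*, arXiv:2610.01588.

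[W] F. B. Weissler, *Existence and non-existence of global solutions for a semilinear heat equation*, Israel J. Math. 38 (1981), 29–40.

[Z] Q. S. Zhang, *A new critical phenomenon for semilinear parabolic problems*, J. Math. Anal. Appl. 219 (1998), 125–139.
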